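# A short proof of the Granovsky–Stark extension of Meinardus' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granovsky and Stark determined the asymptotics of the Taylor coefficients of $\prod_k S(a_kz^k)^{b_k}$ when the associated Dirichlet series has several poles. We give a short, self-contained proof of their theorem. One geometric series bounds the product on the whole circle, so dominated convergence replaces the separate estimates on major and minor arcs. The exponent is read off from the Taylor series of one analytic function, so the saddle point is never expanded. The proof also uses fewer hypotheses than the original.

## 1. The theorem

We work in the setting of [GS15]. Let $S(z)=\sum_{j\ge0}d_jz^j$ be nonconstant, analytic and zero-free in $|z|<1$, with $d_0=1$ and all $d_j\ge0$. Put
$$\ell=\min\{j\ge1:d_j>0\}.$$
Let $0<a_k\le1$ and $b_k\ge0$, and suppose that for $|z|<1$
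$$f(z)=\prod_{k\ge1}S(a_kz^k)^{b_k}=\sum_{n\ge0}c_nz^n,\qquad \log f(z)=\sum_{k\ge1}\Lambda_kz^k .$$
The series $D(s)=\sum_k\Lambda_kk^{-s}$ is assumed to converge absolutely in some right half-plane. Consider the following conditions.

**(I)** For some $0<C_0\le1$, the function $D$ continues meromorphically to $\operatorname{Re}s\ge-C_0$. Its only poles there are simple poles at $0<\rho_1<\dots<\rho_r$, with residues $A_1,\dots,A_r$, and possibly a simple pole at $0$. Also $A_r>0$.

**(II)** For some $C_1$, we have $D(s)=O(|\operatorname{Im}s|^{C_1})$ as $|\operatorname{Im}s|\to\infty$, uniformly in that half-plane.

**(III)** For some $C_2>0$, we have $b_ka_k^{\ell}\ge C_2k^{\rho_r-1}$ for all $k$.

Write $D(s)=A_0/s+\Theta+O(s)$ near $0$. The numbers $A_j$ and $\Theta$ are real because the $\Lambda_k$ are. With $\gamma$ denoting Euler's constant, put
$$\rho=\rho_r,\quad \rho_0=0,\quad \kappa_j=A_j\Gamma(\rho_j+1),\quad \kappa=\kappa_r,\quad
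H=\frac{e^{\Theta-\gamma A_0}\,\kappa^{\frac{1-2A_0}{2(\rho+1)}}}{\sqrt{2\pi(\rho+1)}} .$$
Let $\lambda_1<\lambda_2<\cdots$ be the numbers in $(0,\rho+1]$ of the form $\sum_{j=0}^{r-1}m_j(\rho-\rho_j)$ with integers $m_j\ge0$.

**Theorem GS** ([GS15, Theorem 1]). *Assume (I)–(III). Assume also that $A_1,\dots,A_r>0$, that $c_n\ge0$, and that $\frac{d^2}{d\delta^2}\log S(e^{-\delta})>0$ for $\delta>0$. If $\ell>1$, assume that for some $\eta>0$ and all small $\delta>0$,*
$$2\sum_{k\ge1}\Lambda_ke^{-k\delta}\sin^2(\pi k\alpha)\ge\Big(1+\frac\rho2+\eta\Big)|\log\delta|\qquad\Big(\frac1{2\ell}\le|\alpha|\le\frac12\Big).\tag{1}$$
*Then there are constants $P_j,\hat h_j,K_{s,j}$ such that*
$$c_n\sim Hn^{-\frac{2+\rho-2A_0}{2(\rho+1)}}\exp\Big(\sum_{j=0}^rP_jn^{\frac{\rho_j}{\rho+1}}+\sum_{j=0}^r\hat h_j\sum_{s:\lambda_s\le\rho_j}K_{s,j}\,n^{\frac{\rho_j-\lambda_s}{\rho+1}}\Big).\tag{2}$$
*If $r=1$, the expression in the exponential is $(1+1/\rho)\,\kappa^{1/(\rho+1)}n^{\rho/(\rho+1)}$.*

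In [GS15] the value of $H$ is specified only for $r=1$. For $r>1$ it is a normalization, since a constant factor can be absorbed in $P_0$.

We prove a stronger statement. For $m=(m_1,\dots,m_{r-1})\in\mathbb Z_{\ge0}^{r-1}$ put
$$|m|=\sum_jm_j,\qquad \beta(m)=\frac{\rho-\sum_jm_j(\rho-\rho_j)}{\rho+1}.$$
Only finitely many $m$ have $\beta(m)\ge0$. When $r=1$, the only index is $m=0$.

**Theorem 1.** *Assume (I)–(III) and the following condition, which is empty if $\ell=1$.*

**(IV)** *For each $\ell$-th root of unity $\omega\ne1$, we have $f(z)/f(|z|)\to0$ as $z\to\omega$ in the unit disc.*

*Then there are real constants $B_m$, with $B_0=(1+1/\rho)\kappa^{1/(\rho+1)}$, such that*
$$c_n\sim Hn^{-\frac{2+\rho-2A_0}{2(\rho+1)}}\exp\Big(\sum_{m:\,\beta(m)\ge0}B_mn^{\beta(m)}\Big).\tag{3}$$

**Theorem 1 implies Theorem GS.** The left side of (1) equals $\log f(e^{-\delta})-\log|f(e^{-\delta+2\pi i\alpha})|$, so (1) implies (IV). In (3), the terms with $|m|\le1$ give $P_1,\dots,P_r$. Every other term has $\beta(m)=(\rho-\lambda_s)/(\rho+1)$ for some $\lambda_s\le\rho$, and so contributes to $\hat h_rK_{s,r}$, where $\hat h_r=\kappa$ as in [GS15]. Take $P_0$ and all remaining $K_{s,j}$ to be zero. If $r=1$, only the term $m=0$ occurs. ∎

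## 2. Earlier proofs, and what is new

Meinardus [M] treated $S(z)=1/(1-z)$ with $a_k=1$ and one pole. Granovsky, Stark and Erlihson [GSE] gave a probabilistic proof that also covers $S(z)=1+z$ and $S(z)=e^z$. Several poles were allowed in [GS12].

The only proof of the full Theorem GS known to me is the original one, which relies on both of those papers. Granovsky later applied the same method under different hypotheses [G16], and made the exponent explicit when $2\rho_{r-1}\le\rho_r$ [G17].

For $S(z)=1/(1-z)$ and $a_k=1$, there are saddle-point proofs by Debruyne and Tenenbaum [DT], by Bridges, Brindle, Bringmann and Franke [BBBF], and by Onggarbay and Yeliussizov [OY]. These go further in other directions, including sparse weights, full asymptotic expansions and higher-order poles, but they do not contain Theorem GS. Like [GS15], they estimate derivatives of $\log f$, approximate the exact saddle point, and treat several ranges of the circle separately.

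The present proof makes three changes.

1. **One estimate covers the whole circle.** The original treats a central arc and up to three further ranges, using a different bound on each. Lemma 2 below is a single inequality, proved without cases and invariant under rotation by $\ell$-th roots of unity. It gives one integrable majorant, after which only pointwise limits are needed.

2. **The saddle point is not expanded.** The original solves the exact saddle-point equation, compares it with an approximate one, and expands the solution to order $o(1/n)$. That expansion is the recursion of [GS12, Proposition 1], described there as the most difficult part of the proof. We need only the critical *value* of an elementary function. If its small coefficients are treated as independent variables, that value is analytic in them, and its Taylor series is the exponent in (3).

3. **The auxiliary estimates disappear.** There is no truncated product, no tail estimate, no upper bound on $b_k$, no random variable, and no derivative of an error term.

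As a by-product, we do not use the convexity assumption, the assumption $c_n\ge0$, or the signs of $A_1,\dots,A_{r-1}$. Moreover, (1) is weakened to (IV), which is also necessary (Section 4).

The individual tools are classical. Lemma 1 is Meinardus' Mellin argument. Inequality (5) comes from the proof of [GS15, Proposition 3] and is reproved here. The comparison of $1/|1-z|$ with $1/(1-|z|)$ is familiar from ordinary partitions, as in [N]. Approximate saddle points and dominated convergence were used for particular partition functions by Báez-Duarte [B] and by Candelpergher and Miniconi [CM]. The rescaling in Step 1 below also appears in [GS12] and [BBBF].

## 3. Proof of Theorem 1

**Lemma 1.** *As $\tau\to0$ with $|\arg\tau|\le\pi/4$,*
$$\log f(e^{-\tau})=\sum_{j=1}^r\frac{\kappa_j}{\rho_j}\tau^{-\rho_j}-A_0\log\tau+\Theta-\gamma A_0+o(1).$$

*Proof.* Mellin's formula for $e^{-k\tau}$ gives, for large $b$,
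$$\log f(e^{-\tau})=\frac1{2\pi i}\int_{b-i\infty}^{b+i\infty}\Gamma(s)D(s)\tau^{-s}\,ds .$$
We have $|\tau^{-s}|\le|\tau|^{-\operatorname{Re}s}e^{\pi|\operatorname{Im}s|/4}$. By (II) and Stirling's formula, the integrand therefore decays exponentially in vertical strips. Move the line to $\operatorname{Re}s=-C_0/2$, where the integral is $O(|\tau|^{C_0/2})$. The residue at $\rho_j$ is $A_j\Gamma(\rho_j)\tau^{-\rho_j}$ for $j\ge1$. Since $\Gamma(s)=1/s-\gamma+O(s)$, the residue at $0$ is $\Theta-\gamma A_0-A_0\log\tau$. ∎

**Lemma 2.** *There is $c>0$ such that, for $0<\delta\le1$, $|t|\le\pi/\ell$ and $\omega^\ell=1$,*
$$\frac{|f(\omega e^{-\delta-it})|}{f(e^{-\delta})}\le\exp\Big(-c\,\delta^{-\rho}\frac{t^2}{\delta^2+t^2}\Big).$$

*Proof.* Constants implied by $\gg$ are positive and independent of $\delta,t,\omega$. We use twice the elementary inequalities
$$-\log p\ge1-p\ge\tfrac12(1-p^2)\qquad(p>0).\tag{4}$$
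For $0<x<1$ and real $\theta$,
$$S(x)^2-|S(xe^{i\theta})|^2=\sum_{j,h\ge0}d_jd_hx^{j+h}\big(1-\cos((j-h)\theta)\big)\ge2d_\ell x^\ell(1-\cos\ell\theta).$$
Hence, by (4),
$$\log\frac{S(x)}{|S(xe^{i\theta})|}\ge\frac{d_\ell x^\ell}{S(x)^2}(1-\cos\ell\theta)\ge0.\tag{5}$$

Apply this with $xe^{i\theta}=a_k(\omega e^{-\delta-it})^k$. Then $x=a_ke^{-k\delta}$ and $\cos\ell\theta=\cos k\ell t$, whatever $\omega$ is. Put $N=\lceil1/\delta\rceil$ and $q=e^{-(\ell+1)\delta}$. For $k\ge N$ we have $S(x)\le S(1/e)$ and $(k\delta)^{\rho-1}\ge(k\delta)^{-1}\ge e^{-k\delta}$. Thus (III) gives
$$b_kx^\ell\ge C_2k^{\rho-1}e^{-\ell k\delta}\ge C_2\delta^{1-\rho}q^k.$$
Multiply (5) by $b_k$, sum over $k$, and discard the terms with $k<N$:
$$\log\frac{f(e^{-\delta})}{|f(\omega e^{-\delta-it})|}\gg\delta^{1-\rho}\sum_{k\ge N}q^k(1-\cos k\ell t).$$
Summing the geometric series and using (4), we see that the last sum is at least
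$$\frac{q^N}{1-q}-\frac{q^N}{|1-qe^{i\ell t}|}=\frac{q^N}{1-q}\Big(1-\frac1{\sqrt{1+X}}\Big)\ge\frac{q^N}{2(1-q)}\cdot\frac X{1+X},$$
where $X=4q\sin^2(\ell t/2)/(1-q)^2$. Finally,
$$q\ge q^N\ge e^{-2(\ell+1)},\qquad 1-q\le(\ell+1)\delta,\qquad|\sin(\ell t/2)|\ge\ell|t|/\pi .$$
So $q^N/(1-q)\gg1/\delta$ and $X\gg t^2/\delta^2$, which proves the lemma. ∎

*Proof of Theorem 1.*

**Step 1: the radius and the exponent.** For $y=(y_1,\dots,y_{r-1})$ define
$$\Phi(v,y)=v+\frac{v^{-\rho}}\rho+\sum_{j=1}^{r-1}y_j\frac{v^{-\rho_j}}{\rho_j}.$$
This function is analytic in a complex neighbourhood of $(1,0)$, with $\Phi_v(1,0)=0$ and $\Phi_{vv}(1,0)=\rho+1$. The analytic implicit function theorem gives an analytic function $v(y)$ near $0$, real for real $y$, with $v(0)=1$ and $\Phi_v(v(y),y)=0$. So the critical value has a convergent Taylor series
$$V(y):=\Phi(v(y),y)=\sum_mV_my^m,\qquad V_0=1+1/\rho.$$
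If $r=1$, there is no variable $y$, and simply $v=1$ and $V=V_0$.

For large $n$, set
$$\varepsilon=(\kappa/n)^{1/(\rho+1)},\qquad y_j=\frac{\kappa_j}\kappa\,\varepsilon^{\rho-\rho_j},\qquad\delta=\varepsilon v(y),\qquad M_n=\kappa\varepsilon^{-\rho}V(y).$$
Then $y\to0$ and $\delta\sim\varepsilon$. These definitions are chosen so that
$$n\tau+\sum_{j=1}^r\frac{\kappa_j}{\rho_j}\tau^{-\rho_j}=\kappa\varepsilon^{-\rho}\,\Phi(\tau/\varepsilon,y).\tag{6}$$
Substituting the Taylor series of $V$ gives
$$M_n=\sum_mB_mn^{\beta(m)},\qquad B_m=V_m\,\kappa^{1-\beta(m)}\prod_{j=1}^{r-1}(\kappa_j/\kappa)^{m_j}.\tag{7}$$
This series converges absolutely for large $n$. Each term with $\beta(m)<0$ decreases to zero in absolute value, so the sum of those terms is $o(1)$. Thus $M_n$ equals the exponent in (3) up to $o(1)$, and $B_0$ has the stated value.

**Step 2: pointwise limits.** Put $\sigma=\delta^{1+\rho/2}$. Write the points of the circle $|z|=e^{-\delta}$ as $\omega e^{-\tau}$, where $\omega^\ell=1$, $\tau=\delta+i\sigma u$ and $|\sigma u|\le\pi/\ell$. Cauchy's formula becomes
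$$c_n=\frac{\sigma e^{n\delta}f(e^{-\delta})}{2\pi}\sum_{\omega^\ell=1}\omega^{-n}\int_{|\sigma u|\le\pi/\ell}\varphi_{n,\omega}(u)\,du,\qquad
\varphi_{n,\omega}(u)=\frac{e^{n\tau}f(\omega e^{-\tau})}{e^{n\delta}f(e^{-\delta})}.\tag{8}$$

Fix $u$ and let $n\to\infty$. We have $\tau/\varepsilon=v(y)+iv(y)u\delta^{\rho/2}$. Taylor's formula at the critical point $v(y)$ shows that (6) equals
$$M_n-\tfrac12\kappa(\rho+1)u^2+o(1).$$
Since $\tau/\varepsilon\to1$, Lemma 1 applies and gives
$$e^{n\tau}f(e^{-\tau})\sim\varepsilon^{-A_0}\exp\big(\Theta-\gamma A_0+M_n-\tfrac12\kappa(\rho+1)u^2\big).\tag{9}$$
Dividing (9) by its case $u=0$, we obtain $\varphi_{n,1}(u)\to e^{-\kappa(\rho+1)u^2/2}$. For $\omega\ne1$, condition (IV) gives $\varphi_{n,\omega}(u)\to0$.

**Step 3: domination.** On the range of integration,
$$\delta^\rho u^2=|\sigma u|^{2\rho/(\rho+2)}|u|^{4/(\rho+2)}\le\pi^2|u|^{4/(\rho+2)}.$$
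So Lemma 2 with $t=\sigma u$ gives, for every $\omega$,
$$|\varphi_{n,\omega}(u)|\le\exp\Big(-\frac{cu^2}{1+\delta^\rho u^2}\Big)\le\exp\Big(-\frac{cu^2}{1+\pi^2|u|^{4/(\rho+2)}}\Big).$$
The right side does not depend on $n$. It is integrable over $\mathbb R$ because $4/(\rho+2)<2$. By dominated convergence, the sum in (8) tends to $\sqrt{2\pi/(\kappa(\rho+1))}$. Using (9) at $u=0$, we conclude that
$$c_n\sim\frac{e^{\Theta-\gamma A_0}\,\varepsilon^{1+\rho/2-A_0}}{\sqrt{2\pi\kappa(\rho+1)}}\,e^{M_n}=Hn^{-\frac{2+\rho-2A_0}{2(\rho+1)}}e^{M_n}.$$
By Step 1, this is (3). ∎

## 4. Complements

Nothing in this section is needed for Theorem 1 or Theorem GS.

### Condition (IV) is necessary

Assume (I)–(III) and (3). Then $c_n\to\infty$, and $c_{n-1}/c_n\to1$ because every $\beta(m)$ is less than $1$. Hence, as $|z|\to1$,
$$|(1-z)f(z)|\le1+\sum_{n\ge1}|c_n-c_{n-1}|\,|z|^n=o\big(f(|z|)\big).$$
This gives (IV). So under (I)–(III), formula (3) holds if and only if (IV) does.

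Condition (IV) is strictly weaker than (1). Take $S(z)=e^{z^2+z^3}$, $a_k=1/k$ and $b_k=k^2$. Then
$$f(z)=\frac{e^{z^2/(1-z^2)}}{1-z^3},\qquad D(s)=2^{-s}\zeta(s)+3^{-s}\zeta(s+1),$$
and (I)–(III) hold with $\ell=2$ and $\rho=1$. Condition (IV) holds because $|f(z)|/f(|z|)\le(1-|z|^3)/|1-z^3|$. But at $\alpha=1/2$ the left side of (1) is $|\log\delta|+O(1)$, so (1) fails.

### The constants in closed form

In [GS15] the constants are determined by a recursion. Here they are given by (7) and the following formula. Lagrange inversion was used for special configurations of poles in [BBBF] and [BFH].

**Proposition.** *The coefficient of $y_j$ in $V$ is $1/\rho_j$. For $|m|\ge2$, with $m!=\prod_jm_j!$,*
$$V_m=\frac{(-1)^{|m|-1}}{(\rho+1)\,m!}\prod_{h=1}^{|m|-2}\big(\beta(m)+h\big).$$

*Proof.* Put $w=v(y)^{-\rho-1}$. The equation $\Phi_v=0$ reads
$$w=1+\psi(w),\qquad\psi(w)=-\sum_{h=1}^{r-1}y_hw^{(\rho_h+1)/(\rho+1)}.$$
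It also gives $\partial V/\partial y_j=g(w)$, where $g(w)=w^{\rho_j/(\rho+1)}/\rho_j$. Setting $y=0$ proves the first claim.

We use Lagrange's theorem [WW, §7.32]. If $g$ and $\psi$ are analytic on $|w-1|\le\frac12$ and $|\psi|<\frac12$ there, then $w=1+\psi(w)$ has a unique root in that disc, and at this root
$$g(w)=g(1)+\sum_{k\ge1}\frac1{k!}\,(g'\psi^k)^{(k-1)}(1).$$
This applies for small $y$, and the $k$-th term is homogeneous of degree $k$ in $y$.

Given $m$, choose $j$ with $m_j\ge1$ and put $k=|m|-1$. By the multinomial theorem, the coefficient of $y^m/y_j$ in $g'\psi^k/k!$ is
$$\frac{(-1)^km_j}{(\rho+1)\,m!}\,w^{\beta(m)+k-1}.$$
Its $(k-1)$-th derivative at $w=1$ is the coefficient of $y^m/y_j$ in $\partial V/\partial y_j$, which is $m_jV_m$. ∎
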